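# A linear proof that the space of stable metrics on the disk is contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto and Li proved that the metrics on the disk for which $-\Delta+K$ is positive, under the boundary condition $\partial_\eta u+\kappa u=0$, form a contractible space. Their proof rests on uniformization with continuous dependence on the metric. We give an explicit contraction that uses only the linear Neumann problem and Gauss–Bonnet. We also reprove their concordance theorem without eigenfunctions, and answer their question about dimension three for orientable manifolds.

## 1. Introduction

Let $X$ be a compact connected smooth manifold of dimension $n\ge2$, possibly with boundary. Let $\mathscr R(X)$ be the convex set of smooth Riemannian metrics on $X$, with the $C^\infty$ topology. For $h\in\mathscr R(X)$, write $R_h$ for the scalar curvature, $\eta$ for the outward unit normal, and $H_h$ for the mean curvature of $\partial X$ (equal to $n-1$ for the Euclidean unit ball). Our Laplacian is $\Delta=\operatorname{div}\nabla$. Put

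$$
Q_h(\varphi)=\int_X\Big(|d\varphi|_h^2+\tfrac12R_h\varphi^2\Big)\,dV_h+\int_{\partial X}H_h\varphi^2\,d\sigma_h ,
$$

$$
\mathscr M(X)=\Big\{h\in\mathscr R(X):\ \lambda_1(h):=\inf_{\varphi\ne0}\frac{Q_h(\varphi)}{\int_X\varphi^2\,dV_h}>0\Big\}.
$$

This condition arises from stable free boundary minimal hypersurfaces in manifolds with positive scalar curvature and mean-convex boundary. Since $X$ is compact, replacing $dV_h$ in the denominator by the volume element of any other metric does not change the condition.

Our main purpose is to give a simpler proof of the following result.

**Theorem A** (Carlotto–Li [4, Theorem 4.4]). *The space $\mathscr M(\mathbb D^2)$ is contractible.*

### Previous work

Mantoulidis and Schoen [10, Proposition 1.1] proved that $\mathscr M(S^2)$ is path-connected. They used uniformization and the observation that, on a surface, $Q_{e^{2v}h}$ is affine in $v$.

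Carlotto and Li prove Theorem A by combining this observation with a general contractibility criterion of Carlotto and Wu [5, Theorem 1.1]. That criterion carries the weight of the proof, and its own proof has three stages.

1. Conformal classes are identified with Beltrami coefficients, and the Beltrami equation is solved by the Ahlfors–Bers theorem [1].
2. A theorem of Earle and Schatz [6] shows that the normalized solution depends continuously on the coefficient, in $C^\infty$ up to the boundary. This identifies conformal classes with the orientation-preserving diffeomorphisms fixing three boundary points.
3. A model metric is pulled back by these diffeomorphisms, and each metric is deformed conformally to the resulting representative of its class.

Rosenberg and Stolz [11] had treated positive curvature metrics on $S^2$ and $\mathbb{RP}^2$ in a similar way, also using Smale's theorem on $\operatorname{Diff}(S^2)$.

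Recently Antonelli, Frenck and Hanke [2], extending work of Li and Mantoulidis [9] among others, showed that for closed $X$ the space $\mathscr M(X)$ is homotopy equivalent to the space of positive scalar curvature metrics. This does not cover the boundary condition above, and on closed surfaces it reduces contractibility to [11]. The simplest earlier proof of Theorem A that I know is the one in [4, 5].

### What is new

We remove uniformization from the proof. A conformal metric $e^{2w}h$ of *constant* curvature solves the nonlinear equation $K_h-\Delta_hw=ce^{2w}$. But *positive* curvature is all that is needed, and for this the linear equation

$$K_h-\Delta_hw=c$$

suffices. Its solution depends continuously on $h$ because inversion of bounded operators is continuous. Theorem A then follows from a single identity, (3) below. The proof uses no complex analysis, diffeomorphism groups, quotient spaces or eigenfunctions.

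The function $w$ is a boundary version of Hamilton's curvature potential [8]. The affine dependence of $Q$ comes from [10], and the plan of moving within conformal classes comes from [11, 5]. The contribution here is to use the curvature potential in place of the uniformizing map. We do not reprove the general criterion of [5].

Section 2 is the complete proof of Theorem A. Sections 3 and 4 are supplements. They reprove the other theorem of [4], on concordance, and address [4, Question 4.8].

### The analytic input

Write $W^s$ for the $L^2$ Sobolev spaces, with norms defined by a fixed background metric. We use the textbook solution of the Neumann problem, valid on every compact connected manifold [12, Chapter 5, §7].

**(N)** *For each metric $h$ and integer $k\ge0$, the operator*
$$W^{k+2}(X)\to W^k(X)\times W^{k+1/2}(\partial X),\qquad w\mapsto(\Delta_hw,\ \partial_\eta w),$$
*has the constants as its kernel. Its range consists of the pairs $(f,b)$ with $\int_Xf\,dV_h=\int_{\partial X}b\,d\sigma_h$.*

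## 2. Proof of Theorem A

Let $X=\mathbb D^2$. Then $\frac12R_h=K_h$ is the Gauss curvature, and $H_h=\kappa_h$ is the geodesic curvature of the boundary.

**Step 1: the potential.** By (N), for every $h\in\mathscr R(X)$ and every $k\geq 0$ the map

$$
T_h(w,c)=\Big(\Delta_hw+c,\ \ \partial_\eta w,\ \ \int_Xw\,dV_h\Big)
$$

is an isomorphism $W^{k+2}(X)\times\mathbb R\to W^k(X)\times W^{k+1/2}(\partial X)\times\mathbb R$. Indeed, the compatibility condition determines $c$, and the last entry determines the additive constant in $w$. Define $(w_h,c_h)=T_h^{-1}(K_h,-\kappa_h,0)$, so that

$$
\Delta_hw_h=K_h-c_h\quad\text{on }X,\qquad \partial_\eta w_h=-\kappa_h\quad\text{on }\partial X. \tag{1}
$$

By uniqueness, this pair does not depend on $k$.

The coefficients of $T_h$ are smooth functions of $h$ and its first derivatives. Thus $T_h$, and hence $T_h^{-1}$, depends continuously on $h$ in operator norm. As $k$ is arbitrary, $w_h$ is smooth and $h\mapsto w_h$ is continuous in $C^\infty$.

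Integrating (1) and applying Gauss–Bonnet gives

$$
c_h=\frac{2\pi\chi(X)}{\operatorname{Area}(h)}>0. \tag{2}
$$

**Step 2: the identity.** For $\tilde h=e^{2v}h$ on a surface,

$$
|d\varphi|^2_{\tilde h}\,dV_{\tilde h}=|d\varphi|_h^2\,dV_h,\qquad
K_{\tilde h}\,dV_{\tilde h}=(K_h-\Delta_hv)\,dV_h,\qquad
\kappa_{\tilde h}\,d\sigma_{\tilde h}=(\kappa_h+\partial_\eta v)\,d\sigma_h .
$$

Set $F_t(h)=e^{2tw_h}h$ for $0\le t\le1$. Taking $v=tw_h$ and using (1), we obtain

$$
\boxed{\;Q_{F_t(h)}(\varphi)=(1-t)\,Q_h(\varphi)+t\int_X\big(|d\varphi|_h^2+c_h\varphi^2\big)\,dV_h .\;} \tag{3}
$$

The right side is at least $\big((1-t)\lambda_1(h)+tc_h\big)\int_X\varphi^2\,dV_h$. By (2), it follows that:

* each $F_t$ maps $\mathscr M(X)$ into itself;
* $F_1$ maps the whole convex set $\mathscr R(X)$ into $\mathscr M(X)$.

**Step 3: the contraction.** Fix any metric $h_*$. For $h\in\mathscr M(X)$ define

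$$
G_t(h)=
\begin{cases}
F_{2t}(h), & 0\le t\le\frac12,\\[2pt]
F_1\big((2-2t)h+(2t-1)h_*\big), & \frac12\le t\le1 .
\end{cases}
$$

The two formulas agree at $t=\frac12$. The map $G$ is jointly continuous by Step 1, and it takes values in $\mathscr M(X)$ by Step 2. Finally, $G_0$ is the identity and $G_1$ is the constant $F_1(h_*)\in\mathscr M(X)$. ∎

**Remarks.** The same formula gives several further statements.

1. If $h_*$ is the round hemisphere metric, then $w_{h_*}=0$. So $G$ is a strong deformation retraction onto $\{h_*\}$. It is $O(2)$-equivariant, by uniqueness of $w_h$.
2. The only property of the disk used is $\chi(X)>0$. Omitting the boundary terms proves that $\mathscr M(S^2)$ and $\mathscr M(\mathbb{RP}^2)$ are contractible.
3. The curvatures of $F_t(h)$ are positive multiples of $(1-t)K_h+tc_h$ and $(1-t)\kappa_h$. Hence $G$ also contracts $\{K>0,\ \kappa\ge0\}$ and $\{K>0,\ \kappa=0\}$, recovering these cases of [5, Corollary 1.2]. By (3), it contracts $\{\lambda_1\ge0\}$ as well.

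## 3. Isotopy implies concordance

Now let $n\ge2$ be arbitrary. Following [4], call metrics $h_0,h_1$ *weakly PSC min-concordant* if $X\times[0,1]$ has a metric of positive scalar curvature such that:

* the side $\partial X\times[0,1]$ is minimal;
* the ends $X\times\{0\}$ and $X\times\{1\}$ are minimal, meet the side orthogonally, and have induced metrics $h_0$ and $h_1$.

**Theorem B** ([4, Theorem 4.9]). *Two metrics joined by a continuous path in $\mathscr M(X)$ are weakly PSC min-concordant.*

For disconnected $X$ one applies this to each component. Together, Theorems A and B show that every metric in $\mathscr M(\mathbb D^2)$ is weakly PSC min-concordant to the flat unit disk [4, Corollary 4.10].

As in [4, 10], we stretch a warped cylinder, following Gromov and Lawson [7]. The proof in [4] warps by first eigenfunctions and needs their smooth dependence on the metric. Here too, inverting a linear operator is enough. Put

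$$L_h=-\Delta_h+\tfrac12R_h,\qquad B_h=\partial_\eta+H_h.$$

**Lemma.** *For $h\in\mathscr M(X)$, the problem $L_hu=1$, $B_hu=0$ has a unique solution $u_h$. It is smooth and positive on $X$. It depends continuously on $h$, and smoothly along smooth paths.*

*Proof.* On the spaces in (N), the operator $(L_h,B_h)$ is a compact perturbation of $(-\Delta_h,\partial_\eta)$. It is therefore Fredholm of index zero. An element $u$ of its kernel has $Q_h(u)=0$, so $u=0$. Hence the operator is invertible for every $k$. Since inversion is a smooth map, all the claims except positivity follow as in Step 1.

Let $u=u_h$. Testing the equation against $u_-=\min(u,0)\in W^1(X)$ gives $Q_h(u_-)=\int_Xu_-\,dV_h\le0$. Thus $u\ge0$.

Suppose $u(p)=0$. Then $p$ is a minimum and $du(p)=0$; if $p\in\partial X$, the normal derivative vanishes because $B_hu=0$. So the Hessian of $u$ at $p$ is nonnegative. At a boundary point this holds first on inward vectors, and then on all vectors by evenness and continuity. But the equation gives $\Delta_hu(p)=-1$, a contradiction. ∎

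*Proof of Theorem B.* The trace inequality gives $Q_h\ge\delta\|\cdot\|_{W^1}^2-C\|\cdot\|_{L^2}^2$ with $\delta>0$. So $h\in\mathscr M(X)$ exactly when $Q_h$ is coercive on $W^1(X)$. As a bounded form on $W^1(X)$, $Q_h$ depends continuously on $h$. Hence $\mathscr M(X)$ is open in the locally convex space of symmetric tensors. We may therefore replace the path by a polygonal one. Reparametrizing gives a smooth path $h_t$ that is constant near $t=0$ and $t=1$.

Let $u_t=u_{h_t}$, and for a constant $A>0$ set

$$g=A^2u_t^2\,dt^2+h_t .$$

Near the ends the coefficients do not depend on $t$, so the ends are totally geodesic. The normal $\eta$ of $\partial X$ in $(X,h_t)$ is also the $g$-normal of the side, so the slices meet the side orthogonally.

The unit normal $\nu=(Au_t)^{-1}\partial_t$ of the slices satisfies $\nabla_\nu\nu=-\nabla^{h_t}\log u_t$. Thus the mean curvature of the side is

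$$H_{h_t}+g(\nabla_\nu\eta,\nu)=H_{h_t}+\frac{\partial_\eta u_t}{u_t}=0 .$$

To estimate $R_g$ at $t=\tau$, use the coordinate $s=A(t-\tau)$. Along $s=0$, the coefficients of $g$ and their first two derivatives differ by $O(1/A)$ from those of the warped product $u_\tau^2ds^2+h_\tau$, uniformly in $\tau$. That warped product has scalar curvature

$$R_{h_\tau}-\frac{2\Delta_{h_\tau}u_\tau}{u_\tau}=\frac2{u_\tau}.$$

This is bounded below by a positive constant on $X\times[0,1]$, so $R_g>0$ for large $A$. ∎

## 4. Higher dimensions

Carlotto and Li ask whether $\mathscr M(X)$ is empty or contractible when $\dim X=3$ [4, Question 4.8]. The Lemma reduces this to a known theorem about

$$\mathscr P(X)=\{h\in\mathscr R(X):R_h>0,\ H_h=0\}\subset\mathscr M(X).$$

For closed $X$, the next statement is due to Antonelli, Frenck and Hanke [2]. We use their idea of absorbing a positive supersolution into the conformal factor. The additional point is that the same exponent also cancels the mean curvature of the boundary.

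**Theorem C.** *For every $n\ge2$, the inclusion $\mathscr P(X)\hookrightarrow\mathscr M(X)$ is a homotopy equivalence.*

*Proof.* For a metric $h$ and a smooth function $f$, put

$$S(h,f)=R_h-2\Delta_hf-2|df|_h^2,\qquad \beta(h,f)=H_h+\partial_\eta f .$$

Integration by parts gives

$$
Q_h(\varphi)=\int_X\Big(|d\varphi-\varphi\,df|_h^2+\tfrac12S(h,f)\varphi^2\Big)dV_h+\int_{\partial X}\beta(h,f)\varphi^2\,d\sigma_h .
$$

So $S(h,f)>0$ and $\beta(h,f)=0$ together imply $h\in\mathscr M(X)$.

Given $h\in\mathscr M(X)$, let $f=\log u_h$. Then $S(h,f)=2/u_h>0$ and $\beta(h,f)=0$. For $t\in[0,1]$ set $v=tf/(n-1)$ and $h_t=e^{2v}h$. By the Lemma, $h_t$ is continuous in $(t,h)$. With $a=\frac{n-2}{n-1}$, the conformal change formulas read

$$
e^{2v}R_{h_t}=R_h-2t\Delta_hf-at^2|df|_h^2,\qquad e^vH_{h_t}=H_h+t\,\partial_\eta f, \tag{4}
$$

and $e^{2v}\Delta_{h_t}f=\Delta_hf+at|df|_h^2$. Substituting, we find

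$$
e^{2v}S\big(h_t,(1-t)f\big)=S(h,f)+(2-a)\,t(2-t)\,|df|_h^2>0,
$$

$$
e^v\beta\big(h_t,(1-t)f\big)=\beta(h,f)=0 .
$$

Hence $h_t\in\mathscr M(X)$ for all $t$, and $h_1\in\mathscr P(X)$.

Now suppose $h\in\mathscr P(X)$. The first expression in (4) is concave in $t$ and positive at $t=0,1$. The second is affine in $t$ and zero at $t=0,1$. So $h_t\in\mathscr P(X)$ for all $t$. Therefore $h\mapsto h_1$ is a homotopy inverse of the inclusion. ∎

Carlotto and Li proved that $\mathscr P(X)$ is empty or contractible for every compact connected orientable $3$-manifold with boundary [3, Theorem 1.1]. That deep result is used only for the following consequence.

**Corollary.** *If $X$ is a compact connected orientable $3$-manifold with boundary, then $\mathscr M(X)$ is empty or contractible.*
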